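\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\V}{{\mathcal V}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\db}{\bar\partial}
\newcommand{\step}[1]{\par\medskip\noindent{\bf #1.}\ }

\title[Minimal entire solutions]{On the existence of minimal entire solutions of difference equations with periodic coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the equation $\psi(z+h)=M(z)\psi(z)$, where $h>0$ and $M$ is a trigonometric polynomial with values in $SL(2,\C)$. Buslaev and Fedotov proved that it has minimal entire solutions, whose growth is the slowest possible both at $+i\infty$ and at $-i\infty$. We give a short proof of their theorem. We join the local solutions at $\pm i\infty$ by a smooth matrix solution, and restore analyticity by solving one Fredholm equation on a rectangle. No model equation and no special functions are needed. Two hypotheses of the original theorem, the consistency of the canonical bases and the equality of the orders at $\pm i\infty$, turn out to be superfluous.
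\end{abstract}

\maketitle

\section{Introduction: definitions and results}

The subject of this note is the difference equation
\begin{equation}\label{eq}
\psi(z+h)=M(z)\,\psi(z),\qquad z\in\C,\quad \psi(z)\in\C^2,
\end{equation}
with a step $h>0$ and a $2\pi$-periodic trigonometric polynomial $M:\C\to SL(2,\C)$. Among its entire solutions, Buslaev and Fedotov \cite{BF} singled out the minimal ones. These underlie the monodromization method, and are used in the spectral analysis of the almost Mathieu operator, see \cite{F2}. Their existence is the main theorem of \cite{BF} (Theorem~1.2 there).

The original proof occupies Sections 3--5 of \cite{BF}. A model equation is solved by contour integrals involving a special function, and the solution is studied by the saddle point method and continued in a parameter. Then \eqref{eq} is reduced to a scalar perturbation of the model and to an integral equation on an infinite contour. Finally, the poles created by the reduction are removed. Related equations are treated in \cite{F0,F1}, but we know of no other proof of the general theorem.

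Our proof is Section~\ref{s:min} below. It rests on one observation: since $SL(2,\C)$ is simply connected, there is an invertible \emph{smooth} matrix solution that coincides with the canonical solutions near $\pm i\infty$. Its $\db$-derivative vanishes outside a horizontal strip. So no asymptotic analysis remains, and the Fredholm alternative finishes the proof.

The ingredients have the following history. Avila and Krikorian \cite[Lemma 4.1]{AK} correct a smooth solution of a matrix difference equation by means of the Cauchy transform, working near the real line. Reducing $\db u+Qu=0$ to a Fredholm equation is classical \cite{V}. The Fredholm alternative and a cotangent kernel also appear in \cite{BF}, in an equation on a contour. Krichever \cite{K} obtains solutions with controlled growth at $\pm i\infty$, for rational coefficients, from a Riemann--Hilbert problem. Praagman \cite{P} constructs solutions of difference equations by means of holomorphic vector bundles. In that language, Theorem~\ref{t:dim} below is Riemann's inequality for a bundle of rank two and degree zero on the sphere. We prove it directly and use no theory of bundles.

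\subsection{Notations}
We write $z=x+iy$ and $\db=\frac12(\partial_x+i\partial_y)$. A \emph{vicinity} $\C_\pm$ of $\pm i\infty$ is a half-plane $\pm y>Y$, and we increase $Y$ whenever convenient. Limits at $\pm i\infty$ are uniform for bounded $x$. As in \cite{BF}, we put
$$
M=\begin{pmatrix}a&b\\ c&d\end{pmatrix},\qquad
\rho(z)=\frac{b(z)}{b(z-h)},\qquad v(z)=a(z)+\rho(z)\,d(z-h),
$$
and assume that $b\not\equiv0$. The integers $m_\pm$, $n_\pm$ and the nonzero constants $b_\pm$, $v_\pm$ are defined by
$$
b(z)\sim b_\pm e^{\mp im_\pm z},\qquad v(z)\sim v_\pm e^{\mp in_\pm z},\qquad z\to\pm i\infty .
$$

\subsection{Canonical bases}
Let $n_\pm>0$. Choose values of $\ln v_\pm$, put $\phi_\pm=\pm i\ln v_\pm-hm_\pm/2$, and let
$$
E_j^\pm(z)=\exp\left((-1)^{j-1}\,\frac{i(n_\pm z+\phi_\pm)^2}{2hn_\pm}\pm\frac i2\,(n_\pm-m_\pm)z\right),\qquad j=1,2.
$$
A solution $f$ is a \emph{Bloch solution} if $f(z+2\pi)=\alpha(z)f(z)$ with an $h$-periodic scalar multiplier $\alpha$. \emph{Canonical bases} are pairs of Bloch solutions $f_{1,2}$ and $g_{1,2}$, analytic in $\C_+$ and $\C_-$ respectively, such that
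\begin{gather}
(f_j)_1\sim E_j^+,\quad z\to+i\infty;\qquad (g_j)_1\sim E_j^-,\quad z\to-i\infty;\label{asym}\\
\det(f_1,f_2)\equiv v_+/b_+,\qquad \det(g_1,g_2)\equiv-v_-/b_-.\label{det}
\end{gather}

\begin{proposition}[{\cite[Theorem 1.1]{BF}}]\label{p:can}
If $b\not\equiv0$ and $n_\pm>0$, canonical bases exist for every choice of $\phi_\pm$.
\end{proposition}

\subsection{Minimal entire solutions. Existence}
Given canonical bases, we can expand any entire solution as
\begin{equation}\label{ABCD}
\psi=Af_1+Bf_2\ \text{ in }\C_+,\qquad \psi=Cg_1+Dg_2\ \text{ in }\C_-,
\end{equation}
with analytic $h$-periodic coefficients. A solution $\psi\not\equiv0$ is \emph{minimal} if all four coefficients are bounded and at least one of them tends to zero at the corresponding infinity. There are thus four kinds of minimal solutions, $\psi_A$, $\psi_B$, $\psi_C$ and $\psi_D$, where the index names a coefficient that tends to zero. As in \cite[Section 5]{BF}, no condition is imposed on the limits of the other three.

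The main result is

\begin{theorem}\label{t:main}
Let $b\not\equiv0$, $n_+>0$ and $n_->0$. For any two canonical bases, each of the minimal entire solutions $\psi_A$, $\psi_B$, $\psi_C$, $\psi_D$ exists.
\end{theorem}

Theorem 1.2 of \cite{BF} is this statement with two additional hypotheses: $n_+=n_-$, and the bases are \emph{consistent}, which means that $\phi_+-\phi_-$ avoids a certain discrete subset of $\R$. Both come from the model equation.

Of all the properties of the canonical bases, we need only that their determinants are constant. We prove

\begin{theorem}\label{t:dim}
Let $M:\C\to SL(2,\C)$ be any entire function. Let $F$ and $G$ be $2\times2$ matrix solutions of \eqref{eq}, analytic in $\C_+$ and $\C_-$ respectively, with constant nonzero determinants. Denote by $\V$ the space of entire solutions $\psi$ such that $F^{-1}\psi$ has a finite limit at $+i\infty$ and $G^{-1}\psi$ has a finite limit at $-i\infty$. Then $\dim_{\C}\V\ge2$.
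\end{theorem}

\subsection{Monodromy matrices}
Let $\Psi$ be an entire matrix solution with constant nonzero determinant. Its \emph{monodromy matrix} is the $h$-periodic function $\M:\C\to SL(2,\C)$ defined by $\Psi(z+2\pi)=\Psi(z)\M^t(z)$. Put $w=e^{2\pi iz/h}$. The minimal solutions owe their importance to

\begin{proposition}[{\cite[Theorem 1.6]{BF}}]\label{p:mon}
Let $n_+=n_-=n>0$, let $\Psi=(\psi_D,\psi_B)$, and assume that $\det\Psi\not\equiv0$. Then $\det\Psi$ is constant, and $\M$ is a Laurent polynomial in $w$ with exponents between $-n$ and $n$. The entry $\M_{11}$ contains both $w^n$ and $w^{-n}$. The second row of $\M$ does not contain $w^{-n}$, and the second column does not contain $w^n$.
\end{proposition}

\subsection{The plan of the paper}
Theorems \ref{t:main} and \ref{t:dim} are proved in Section~\ref{s:min}, which does not depend on the other sections. It uses the simple connectedness of $SL(2,\C)$, the Arzel\`a--Ascoli theorem, and three textbook facts:
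\begin{itemize}
\item $\db\,\frac1{\pi z}=\delta_0$ in the sense of distributions (the Cauchy--Pompeiu formula);
\item a continuous function whose distributional $\db$-derivative vanishes is analytic (Weyl's lemma);
\item if $K$ is a compact operator in a Banach space, then the dimension of the kernel of $I-K$ is finite and equals the codimension of its range (the Fredholm alternative, \cite[Theorem 4.25]{R}).
\end{itemize}
Sections \ref{s:bloch} and \ref{s:mon} prove Propositions \ref{p:can} and \ref{p:mon}, essentially by the arguments of \cite{BF}. We include them so that nothing has to be taken from that paper.

\section{Bloch solutions near $\pm i\infty$}\label{s:bloch}

Here we prove Proposition~\ref{p:can}. The use of a Riccati equation goes back to \cite{BF0}. We work in $\C_+$ and indicate the changes for $\C_-$ at the end.

\subsection{The Riccati equation}
Consider the equation
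\begin{equation}\label{ric}
\Phi(z)+\rho(z)/\Phi(z-h)=v(z).
\end{equation}
Put $\epsilon(z)=\rho(z)/(v(z)v(z-h))$. The substitutions $\Phi_2=vp$ and $\Phi_1(z-h)=\rho(z)/(v(z)q(z))$ turn \eqref{ric} into
$$
p(z)=1-\frac{\epsilon(z)}{p(z-h)},\qquad q(z)=1-\frac{\epsilon(z+h)}{q(z+h)} .
$$
Since $\epsilon\to0$ at $+i\infty$, we may assume that $|\epsilon|\le1/8$ in $\C_+$. Then both right-hand sides are contractions of the set of analytic $2\pi$-periodic functions within uniform distance $1/2$ of $1$. By the equations, their fixed points tend to $1$. As $\rho\to e^{-im_+h}$, we obtain $2\pi$-periodic solutions of \eqref{ric} with
\begin{equation}\label{Phi}
\Phi_1\sim\frac{e^{-im_+h}\,e^{in_+(z+h)}}{v_+}=\frac{E_1^+(z+h)}{E_1^+(z)},\qquad
\Phi_2\sim v_+e^{-in_+z}=\frac{E_2^+(z+h)}{E_2^+(z)} .
\end{equation}

\subsection{The homological equation}

\begin{lemma}\label{l:hom}
Let $r$ be analytic and $2\pi$-periodic in $\C_+$, and let $r\to0$ at $+i\infty$. Then $\varphi(z+h)-\varphi(z)=r(z)$ has a solution that is analytic in $\C_+$ and tends to zero at $+i\infty$.
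\end{lemma}

\begin{proof}
Assume that $y>0$ in $\C_+$, and write $r=\sum_{l\ge1}r_le^{ilz}$. For $l\le\pi/h$, put $\varphi_l=e^{ilz}/(e^{ilh}-1)$. For $l>\pi/h$, let $s$ be an integer multiple of $2\pi/h$ nearest to $l$, and put
$$
\varphi_l=\frac{e^{ilz}-e^{isz}}{e^{ilh}-1}\quad\text{if }s\ne l,\qquad \varphi_l=\frac zh\,e^{ilz}\quad\text{if }s=l .
$$
In all cases $\varphi_l(z+h)-\varphi_l(z)=e^{ilz}$. For $l>\pi/h$, the inequalities $|l-s|\le\pi/h$ and $|e^{ilh}-1|\ge2h|l-s|/\pi$ give
$|\varphi_l|\le\frac{\pi}{2h}|z|\,e^{-(l-\pi/h)y}$.
So $\varphi=\sum r_l\varphi_l$ converges locally uniformly and has the required properties.
\end{proof}

\subsection{The canonical bases}
By \eqref{Phi}, the lemma applies to the function $r=\ln\big(\Phi_j(z)E_j^+(z)/E_j^+(z+h)\big)$. It gives $t_j=E_j^+e^{\varphi}\sim E_j^+$ with $t_j(z+h)=\Phi_j(z)t_j(z)$. Put
$$
f_j=t_j\begin{pmatrix}1\\ (\Phi_j-a)/b\end{pmatrix}.
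$$
The first row of \eqref{eq} is immediate. Since $ad-bc=1$, the second row is \eqref{ric} at the point $z+h$. As $\Phi_j$ is $2\pi$-periodic, $f_j$ is a Bloch solution, with the $h$-periodic multiplier $t_j(z+2\pi)/t_j(z)$.

The function $\det(f_1,f_2)=t_1t_2(\Phi_2-\Phi_1)/b$ is $h$-periodic and tends to $v_+/b_+$. Dividing $f_1$ by $(b_+/v_+)\det(f_1,f_2)$, we get \eqref{det} and keep the other properties.

In $\C_-$, the names of the two solutions of \eqref{ric} are interchanged, and \eqref{Phi} becomes
$$
\Phi_1\sim v_-e^{in_-z}=\frac{E_1^-(z+h)}{E_1^-(z)},\qquad
\Phi_2\sim\frac{e^{im_-h}\,e^{-in_-(z+h)}}{v_-}=\frac{E_2^-(z+h)}{E_2^-(z)} .
$$
Lemma~\ref{l:hom} carries over by the change $z\mapsto h-z$, and the determinant tends to $-v_-/b_-$. \qed

\section{Minimal entire solutions}\label{s:min}

In this section we prove Theorem~\ref{t:dim} and then Theorem~\ref{t:main}. Multiplying $F$ and $G$ by constants, we may assume that $\det F=\det G=1$. Fix $R>0$ so that the half-planes $\pm y\ge R$ lie in $\C_\pm$, and let
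$$
\Pi=\{z:\ 0\le x\le h,\ |y|\le R+1\}.
$$

\subsection{A smooth matrix solution}

\begin{lemma}\label{l:U}
Equation \eqref{eq} has a $C^\infty$ matrix solution $U:\C\to GL(2,\C)$ such that $U=F$ for $y\ge R+1$ and $U=G$ for $y\le-R-1$.
\end{lemma}

\begin{proof}
{\bf 1.} We first construct a continuous solution $U_0:\C\to SL(2,\C)$. Put $U_0=F$ for $y\ge R$ and $U_0=G$ for $y\le-R$. This defines $U_0$ on the horizontal sides of the rectangle $0\le x\le h$, $|y|\le R$. On its left side, let $U_0$ be any path in $SL(2,\C)$ from $G(-iR)$ to $F(iR)$. On its right side, put $U_0(iy+h)=M(iy)U_0(iy)$. Since $F$ and $G$ are solutions, the four pieces agree at the corners and form a loop.

The group $SL(2,\C)$ is simply connected, as it deformation retracts onto $SU(2)=S^3$. So the loop extends to a continuous map of the rectangle into $SL(2,\C)$. Equation \eqref{eq} continues this map to the strip $|y|\le R$, and on the lines $y=\pm R$ the continuation agrees with $F$ and $G$.

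\step{2} Now we smooth $U_0$. It is already smooth for $|y|>R$. By mollification and a cutoff in $y$, we find a smooth matrix function $W$ that equals $U_0$ for $|y|\ge R+1$ and is within $\varepsilon$ of $U_0$ on $\Pi\cup(\Pi-h)$. Let $\chi:\R\to[0,1]$ be smooth, with $\chi=0$ for $x\le h/3$ and $\chi=1$ for $x\ge2h/3$. For $-h/3<x<4h/3$, put
\begin{equation}\label{U}
U(z)=(1-\chi(x))\,W(z)+\chi(x)\,M(z-h)\,W(z-h).
\end{equation}
If $|x|<h/3$, then $U(z)=W(z)$ and $U(z+h)=M(z)W(z)$. Hence \eqref{eq} continues $U$ to a smooth solution on $\C$.

With $U_0$ in place of $W$, the right-hand side of \eqref{U} equals $U_0$. Therefore $U=U_0$ for $|y|\ge R+1$, and $U-U_0=O(\varepsilon)$ on $\Pi$. For small $\varepsilon$, the $h$-periodic function $\det U$ thus has no zeros.
\end{proof}

\subsection{The operator $K$}
Put $Q=U^{-1}\db U$. This function is $h$-periodic, because $M$ is analytic. It vanishes for $|y|\ge R+1$, because $F$ and $G$ are analytic. If $u:\C\to\C^2$ is continuous and $h$-periodic, then $\psi=Uu$ solves \eqref{eq}, and
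\begin{equation}\label{dbar}
\db\psi=U\,(\db u+Qu)
\end{equation}
in the sense of distributions. So we have to solve $\db u+Qu=0$.

Let $X$ be the Banach space of continuous functions $\Pi\to\C^2$. For $u\in X$ and $z\in\C$, put
$$
(Ku)(z)=-\int_\Pi k(z-\zeta)\,Q(\zeta)\,u(\zeta)\,d^2\zeta,\qquad k(z)=\frac1h\cot\frac{\pi z}h,
$$
where $d^2\zeta$ is the area element.

\begin{lemma}\label{l:K}
The function $Ku$ is continuous and $h$-periodic, and has finite limits at $\pm i\infty$. The distribution $-\db(Ku)$ is the $h$-periodic function equal to $Qu$ on $\Pi$ and to zero for $|y|>R+1$. The operator $u\mapsto Ku|_\Pi$ is compact in $X$.
\end{lemma}

\begin{proof}
The kernel $k$ is locally integrable and $h$-periodic, and tends to $\mp i/h$ at $\pm i\infty$. This gives the periodicity and the limits. The principal parts of $k$ are $\frac1{\pi(z-jh)}$, $j\in\Z$, so $\db k=\sum_j\delta_{jh}$. This gives the formula for $\db(Ku)$. Finally, $Ku$ is bounded on $\Pi$ by a constant times $\|u\|$, and
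$$
|Ku(z)-Ku(z')|\le\|Q\|_\infty\,\|u\|\int_\Pi|k(z-\zeta)-k(z'-\zeta)|\,d^2\zeta .
$$
By the continuity of translations in $L^1$, the integral tends to zero with $|z-z'|$, uniformly on compact sets. So $Ku$ is continuous, and compactness follows from the Arzel\`a--Ascoli theorem.
\end{proof}

\subsection{Proof of Theorem \ref{t:dim}}
Let $\nu=\dim\ker(I-K)$. By the Fredholm alternative, the range of $I-K$ has codimension $\nu$ in $X$. So it meets the two-dimensional space of constant functions in a subspace of dimension at least $2-\nu$. Consequently, the functions $u\in X$ such that
\begin{equation}\label{int}
u=u_*+Ku\quad\text{for some }u_*\in\C^2
\end{equation}
form a space of dimension at least $\nu+(2-\nu)=2$.

Extend such a $u$ to $\C$ by formula \eqref{int}. By Lemma~\ref{l:K}, it is continuous and $h$-periodic, has finite limits at $\pm i\infty$, and satisfies $\db u=-Qu$. By \eqref{dbar} and Weyl's lemma, $\psi=Uu$ is an entire solution of \eqref{eq}. Moreover, $F^{-1}\psi=u$ for $y\ge R+1$, and $G^{-1}\psi=u$ for $y\le-R-1$. Thus $u\mapsto Uu$ is an injective linear map into $\V$. \qed

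\subsection{Proof of Theorem \ref{t:main}}
By \eqref{det}, Theorem~\ref{t:dim} applies to $F=(f_1,f_2)$ and $G=(g_1,g_2)$. In the notation of \eqref{ABCD}, we have $F^{-1}\psi=(A,B)^t$ and $G^{-1}\psi=(C,D)^t$. For $\psi\in\V$, these coefficients are $h$-periodic and have finite limits, so they are bounded near the corresponding infinities. Each of the four limits is a linear functional on $\V$. Since $\dim\V\ge2$, each of them vanishes at some nonzero element of $\V$. These elements are $\psi_A$, $\psi_B$, $\psi_C$ and $\psi_D$. \qed

\section{Monodromy matrices}\label{s:mon}

It remains to prove Proposition~\ref{p:mon}. Let $F=(f_1,f_2)$ and $G=(g_1,g_2)$. The matrices $P=F^{-1}\Psi$ and $S=G^{-1}\Psi$ are analytic, $h$-periodic and bounded. So, as functions of $w$, they are analytic at $w=0$ and at $w=\infty$ respectively. Denote their values there by $P_0$ and $S_0$. By \eqref{det}, the entire periodic function $\det\Psi$ is bounded, and hence is a nonzero constant. Therefore $P_0$ and $S_0$ are invertible.

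By \eqref{asym}, the Bloch multipliers $\alpha_{1,2}$ of $f_{1,2}$ and $\beta_{1,2}$ of $g_{1,2}$ satisfy
$$
\alpha_{1,2}\sim\alpha^0_{1,2}\,w^{\pm n},\quad w\to0;\qquad \beta_{1,2}\sim\beta^0_{1,2}\,w^{\pm n},\quad w\to\infty,
$$
with nonzero constants $\alpha_j^0$ and $\beta_j^0$. In $\C_+$ we have
$$
\M^t(z)=P(z)^{-1}\operatorname{diag}\big(\alpha_1(z),\alpha_2(z)\big)\,P(z+2\pi),
$$
and in $\C_-$ the same formula holds with $S$ and $\beta_{1,2}$. Hence
$$
\lim_{w\to0}w^n\M^t=\alpha_2^0\,P_0^{-1}\begin{pmatrix}0&0\\0&1\end{pmatrix}P_0,\qquad
\lim_{w\to\infty}w^{-n}\M^t=\beta_1^0\,S_0^{-1}\begin{pmatrix}1&0\\0&0\end{pmatrix}S_0 .
$$
So $\M$ is a Laurent polynomial with exponents between $-n$ and $n$.

By the definitions of $\psi_B$ and $\psi_D$, we have $(P_0)_{22}=0$ and $(S_0)_{21}=0$. Thus the first limit has zero second column, and the second limit has zero second row. Their upper left entries therefore equal their traces $\alpha_2^0$ and $\beta_1^0$, which are nonzero. Transposition gives the remaining assertions. \qed

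\end{document}
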